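\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\Qhat}{\widehat{Q}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Risk}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal Detection of Simultaneous Signals\\ and of Sparse Departures from an Algebraic Null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the detection of signals shared by several Gaussian sequences, when the unshared signals are unknown and unrestricted in number and size. For every configuration of means whose shared signals have at most polylogarithmic size, we show that one explicit index decides detectability, up to logarithmic factors. A single scan test attains this limit, and so matches an oracle that knows the configuration up to order and signs. The result extends to any null hypothesis given by polynomial equations in the means at each location, provided that the signals are not polynomially close to the null set. It yields exact detection boundaries, including a closed-form deformation of the Ingster--Donoho--Jin boundary for replication in several studies. The boundaries on the $\sqrt{\log n}$ scale persist when the noise covariance is estimated at any polynomial rate. Conversely, the guarantee fails for every semialgebraic null set that is not algebraic.
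\end{abstract}

\section{Introduction}

The detection of rare and weak signals is a basic problem of high-dimensional inference, and for one Gaussian sequence it is well understood. \cite{Ingster1997} and \cite{DonohoJin2004} found the exact detection boundary, and higher criticism attains it adaptively. \cite{CaiWu2014} treated general sparse mixtures, and \cite{Collier2017} gave non-asymptotic rates. These results start from a null hypothesis under which there is no signal at all.

The integration of genomic studies raises a different question. Each study may contain many signals, and one asks whether any of them is shared. In the two-sequence model
\[
X_i\sim N(\mu_i,1),\qquad Y_i\sim N(\theta_i,1),\qquad i=1,\ldots,n,
\]
the null hypothesis is that $\mu_i\theta_i=0$ for all $i$. It has as many nuisance parameters as there are locations. The unshared signals may hide the shared ones or imitate them, and there is no single null distribution at which to center a tail count.

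\cite{CaiTan2015} connected this problem with the estimation of $Q(\mu,\theta)=\frac1n\sum\mu_i^2\theta_i^2$. They considered sequences with fewer than $\sqrt n$ nonzero entries of a common magnitude, and found the detectable region on the polynomial scale, using cutoffs that depend on the unknown parameters. They left open the exact boundary on the $\sqrt{\log n}$ scale. The closest result in that direction is due to \cite{Zhao2017}. They obtained an exact boundary and an adaptive test for a random-effects formulation, in which each sequence follows a two-group mixture with signal proportion at most $n^{-1/2}$ and the null hypothesis is independence of the two latent indicators. For more than two studies there is a large literature on partial conjunction hypotheses, which is mainly concerned with error control in testing individual locations. See \cite{BenjaminiHeller2008}, \cite{Wang2022} and \cite{LiuLin2026}.

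We ask which configurations of means are detectable, with no sparsity or mixture assumption. The natural setting is
\begin{equation}\label{model}
Z_i\sim N(\vt_i,\Sigma)\ \text{ independently},\qquad \vt_i\in\R^m,\quad i=1,\ldots,n,
\end{equation}
where $m$ and the positive definite matrix $\Sigma$ are fixed. We call $\vt_i$ the $i$th row of the configuration $\vt$, and test
\begin{equation}\label{null}
H_0:\ \vt_i\in A\ \text{ for all } i,\qquad A=\{u\in\R^m:P(u)=0\}\neq\emptyset .
\end{equation}
Here $P\geq0$ is a nonzero polynomial. Every nonempty proper algebraic subset of $\R^m$ has this form. The main examples are
\begin{equation}\label{At}
A_t=\{u:u\text{ has fewer than $t$ nonzero entries}\},\qquad P_t(u)=\sum_{|S|=t}\prod_{j\in S}u_j^2 .
\end{equation}
The set $A_1$ gives the classical problem, $A_2$ the detection of simultaneous signals, and $A_t$ the detection of signals replicated in $t$ studies. A general $\Sigma$ allows the studies to share subjects. A row may also hold the effects of a block of correlated variants on two traits. Then $P=\sum_j\mu_j^2\theta_j^2$ separates one variant acting on both traits from two neighboring variants acting on one trait each.

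Our main result is that detectability is governed by one index. Let $1/N_i$ be the probability that $Z_i$, stripped of its label, is returned to row $i$ by a draw from the posterior distribution of that label. Thus $N_i$ counts the rows with which row $i$ can be confused. For two sequences the index is
\begin{equation}\label{Dtwo}
D=\sum_{i=1}^n\frac{\mu_i^2\theta_i^2}{(1+|\mu_i|)^2(1+|\theta_i|)^2}\cdot\frac1{\sqrt{N_i}},
\end{equation}
a reweighted version of $Q(\mu,\theta)$. Suppose that the shared signals are $O(\sqrt{\log n})$. We construct a test with level $1/n$ over the entire null whose power tends to one when $D\gg(\log n)^7$. When $D\ll(\log n)^{-5/2}$ every test fails, even one that knows the rows up to order and signs. Finding a detection boundary is thereby reduced to evaluating $D$. The theory extends to all algebraic sets, and we show that it extends to no other semialgebraic set.

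Two devices drive the proofs. The upper bound uses an unbiased estimator of $P$ that can be confined to a small window of the sample space. It comes from iterating the identity of \cite{Stein1981}, and is the adjoint of Tweedie's formula for posterior moments \citep{Efron2011,Torres2026}. The lower bound compares two randomly permuted product measures. Such permutation mixtures were compared with i.i.d.\ laws by \cite{HanNilesWeed2024} and \cite{LiangHan2025}, and $1/N_i$ is a diagonal entry of their channel overlap matrix. Their general bounds are exponential in the channel capacity, which is too costly here. We use an exchange argument that loses only a power of $\log n$. The idea of hiding one observation among similar ones is familiar from privacy amplification by shuffling \citep{Balle2019,Feldman2021}.

Section~\ref{main} presents the test and the matching bounds. Section~\ref{phase} derives exact boundaries. Section~\ref{beyond} treats unknown covariance and non-algebraic nulls, and Section~\ref{discussion} discusses what remains open. The two main theorems are proved in Section~\ref{proofs} and the other results in Appendix~\ref{additional}.

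\section{Optimal Detection under an Algebraic Null}\label{main}

We first fix notation. Throughout, $n\geq3$, $\ell=\log n$ and $d$ is the degree of $P$. We write $\phi_u$ for the density of $N(u,\Sigma)$ and $\|u\|=(u^\top\Sigma^{-1}u)^{1/2}$. Balls and distances refer to this norm. Positive constants $c$ and $C$ may change from line to line. They may depend on $m$, $\Sigma$, $P$ and other fixed parameters, but never on $n$ or $\vt$.

For sets $\Theta_0,\Theta_1$ of configurations, the minimax total error is
\[
\Risk(\Theta_0,\Theta_1)=\inf_\psi\Big\{\sup_{\vt\in\Theta_0}E_\vt\psi+\sup_{\vt\in\Theta_1}E_\vt(1-\psi)\Big\}.
\]
Unless stated otherwise, $\Theta_0=A^n$. A test \emph{detects} $\Theta_1$ if its total error tends to zero, and $\Theta_1$ is \emph{undetectable} if $\Risk(\Theta_0,\Theta_1)\to1$.

\subsection{The Detection Index}

For a configuration $\vt$, put
\[
\Lambda=\sum_{i=1}^n\phi_{\vt_i},\qquad \frac1{N_i}=\int\frac{\phi_{\vt_i}^2}{\Lambda}.
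\]
We have $N_i\geq1$ because $\phi_{\vt_i}\leq\Lambda$, and $N_i\leq n$ by the Cauchy--Schwarz inequality. The departure of a point $u$ from the null set is measured by
\[
\omega(u)=\frac{P(u)}{\Pt(u)}\in[0,1],\qquad \Pt(u)=\max_{\|v\|_\infty\leq1}P(u+v).
\]
The \emph{detection index} is
\begin{equation}\label{index}
D(\vt)=\sum_{i=1}^n\frac{\omega(\vt_i)}{\sqrt{N_i}} .
\end{equation}
For $P=\mu^2\theta^2$ this is \eqref{Dtwo}. Finally, $K(\vt)$ denotes the least number of balls of radius $\sqrt\ell$ that cover the rows outside $A$. It is bounded if those rows are $O(\sqrt\ell)$ or take a bounded number of values, and it is $n^{o(1)}$ if they have size $n^{o(1)}$.

\subsection{A Test Based on Localized Functionals}

To see where the test comes from, recall that $(X^2-1)(Y^2-1)$ is unbiased for $\mu^2\theta^2$. Its mean vanishes whatever the nuisance, but it collects noise from all $n$ rows. The number of observations in a small window has the opposite properties. The following construction combines their advantages.

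The operators $z_j-(\Sigma\nabla)_j$, $j=1,\ldots,m$, commute because $\Sigma$ is symmetric. For a smooth compactly supported $h$ and $Z\sim N(u,\Sigma)$, integration by parts gives $E[Z_jh(Z)-(\Sigma\nabla h)_j(Z)]=u_jEh(Z)$. Iterating,
\begin{equation}\label{stein}
\int\big[P(z-\Sigma\nabla)h\big]\,\phi_u=P(u)\int h\,\phi_u .
\end{equation}
If $h\geq0$, the function $P(z-\Sigma\nabla)h$ therefore has mean zero at every null row and nonnegative mean at every other row. It also vanishes outside the support of $h$.

Let $h(z)=\prod_j\exp\{-1/(1-z_j^2)\}\1(|z_j|<1)$ and $w=\ell^{-1/2}$. For each grid point $x\in w\mathbb{Z}^m$ define
\[
W_x=x+(-w,w)^m,\quad h_x(z)=h\Big(\frac{z-x}{w}\Big),\quad T_x=P(z-\Sigma\nabla)h_x,\quad b_x=\|T_x\|_\infty\vee\ell^{d/2}\Pt(x),
\]
and
\[
\Qhat_x=\frac1{b_x}\sum_{i=1}^nT_x(Z_i),\qquad M_x=\sum_{i=1}^n\1(Z_i\in W_x).
\]
The test is
\begin{equation}\label{test}
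\psi^*=\1\big(\Qhat_x>\lambda\sqrt{M_x}\ \text{ for some }x\big),\qquad\lambda^2=4\log(2^mn^3).
\end{equation}
It depends only on $n$, $P$ and $\Sigma$. Each observation lies in at most $2^m$ windows, so at most $2^mn$ windows need to be examined.

\begin{Theorem}[Upper Bound]\label{upper}
\begin{enumerate}
\item[(a)] $E_\vt\psi^*\leq1/n$ for every $\vt\in A^n$.
\item[(b)] For every $\vt\notin A^n$,
\[
E_\vt(1-\psi^*)\leq C(\log n)^{2d+5m/2+1}\,\frac{K(\vt)^2}{D(\vt)^2}.
\]
\end{enumerate}
\end{Theorem}

\subsection{The Matching Lower Bound}

Let $\Pi(\vt)$ be the set of configurations obtained by permuting the rows of $\vt$. Let $\Pi^\pm(\vt)$ be the set obtained by also changing the signs of arbitrary entries. A test against one of these alternatives may be tailored to $\vt$.

\begin{Theorem}[Lower Bound]\label{lower}
\begin{enumerate}
\item[(a)] For every nonempty set $A\subset\R^m$, algebraic or not, and every $\vt$,
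\[
\Risk\big(A^n,\Pi(\vt)\big)\geq1-C(\log n)^{m/4}\Big(\sum_{i:\,\vt_i\notin A}\frac1{\sqrt{N_i}}+\frac1n\Big).
\]
\item[(b)] For the simultaneous signal problem, $A=A_2$ and $P=P_2$ with any $m\geq2$, and every $\vt$,
\[
\Risk\big(A_2^n,\Pi^\pm(\vt)\big)\geq1-C(\log n)^{2+m/4}\Big(D(\vt)+\frac1n\Big).
\]
\end{enumerate}
The constants depend only on $m$ and $\Sigma$.
\end{Theorem}

The null prior behind part (a) replaces each signal by a copy of a null row with which it could be confused. In part (b), a weak signal is first written as a null mixture plus a small remainder, and only the remainder is replaced. The two theorems give the following characterization at once.

\begin{Corollary}\label{cor}
Let $\Theta_1$ be any sequence of classes of alternatives that are closed under permutation of rows, with $\sup_{\Theta_1}K=n^{o(1)}$ and $\inf_{\Theta_1}D=n^{\xi+o(1)}$. Assume one of the following:
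\begin{enumerate}
\item[(i)] $P=P_2$, and $\Theta_1$ is closed under sign changes;
\item[(ii)] $P$ is arbitrary, and $\omega(\vt_i)\geq n^{-o(1)}$ uniformly over $\vt\in\Theta_1$ and rows $\vt_i\notin A$.
\end{enumerate}
Then $\psi^*$ detects $\Theta_1$ if $\xi>0$, and $\Theta_1$ is undetectable if $\xi<0$.
\end{Corollary}

By the inequality $P(u)\geq c\{1\wedge\dist(u,A)\}^C(1+\|u\|)^{-C}$ of \cite{Hormander1958}, condition (ii) holds when the signals have size $n^{o(1)}$ and lie at distance at least $n^{-o(1)}$ from $A$.

\begin{Remark}
Theorem~\ref{lower}(a) still holds if $A$ is shrunk to the finite set consisting of the null rows of $\vt$ and any one point of $A$. Under (ii), therefore, knowing the values of the nuisance signals does not move the boundary. They matter only through the noise they add to $\Lambda$.
\end{Remark}

\begin{Remark}
The factor $K$ in Theorem~\ref{upper} cannot be replaced by a smaller power of $K$. Take $\mu_i=in$, and let $\theta$ be the indicator of an unknown set of size $q=\lfloor n^{1/3}\rfloor$. Then $D\asymp K=q$. Since $\mu$ is fixed, this is the classical problem with $o(\sqrt n)$ bounded signals, which is undetectable.
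\end{Remark}

\begin{Remark}
Suppose that the rows are dependent, but split into $L$ known groups with independence inside each group. Apply \eqref{test} to each group, with the same $w$ and $\lambda$. Removing rows only decreases $N_i$, so some group has index at least $D/L$. The proof of Theorem~\ref{upper} then goes through with $KL$ in place of $K$. Thus unknown dependence of range $n^{o(1)}$ does not change the exponents achieved by the test.
\end{Remark}

\section{Phase Transitions in the Detection Problem}\label{phase}

In this section $\Sigma$ is the identity. For $0<\gamma\leq1$ and $0<\epsilon<\frac12$, define
\begin{equation}\label{rho}
\rho_\gamma(\epsilon)=\begin{cases}(1-\sqrt{\gamma\epsilon})^2&\text{if }0<\epsilon\leq\gamma/4,\\[2pt](1-\gamma/2)(1-2\epsilon)&\text{if }\gamma/4<\epsilon<1/2.\end{cases}
\end{equation}
The case $\gamma=1$ is the Ingster--Donoho--Jin boundary: $n^\epsilon$ signals of size $a\sqrt{2\log n}$ in one sequence are detectable if $a^2>\rho_1(\epsilon)$ and undetectable if $a^2<\rho_1(\epsilon)$. Differentiation shows that
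\begin{equation}\label{rhovar}
\sqrt{\rho_\gamma(\epsilon)}=\min_{0\leq\tau\leq\sqrt\epsilon}\Big\{\sqrt{1-2\epsilon+2\tau^2}-\sqrt\gamma\,\tau\Big\},
\end{equation}
with the minimum at $\tau^2=\epsilon\wedge\{\gamma(1-2\epsilon)/(4-2\gamma)\}$.

\subsection{Two Sparse Sequences}

We begin with the model of \cite{CaiTan2015}, extended to all sparsity levels. Let $j_n=\lfloor n^\alpha\rfloor$, $k_n=\lfloor n^\beta\rfloor$ and $q_n=\lfloor n^\epsilon\rfloor$, where $0<\epsilon\leq\alpha\wedge\beta$ and $\alpha\vee\beta<1$. Put
\[
\Omega(q)=\big\{(\mu,\theta)\in\{0,\pm r_n\}^n\times\{0,\pm s_n\}^n:\ \|\mu\|_0\leq j_n,\ \|\theta\|_0\leq k_n,\ \#\{i:\mu_i\theta_i\neq0\}=q\big\},
\]
where $\|\cdot\|_0$ counts nonzero entries. To cover all magnitudes together, assume that
\[
\frac{r_n}{\sqrt{2\log n}}\to a_1\in[0,\infty],\qquad\frac{s_n}{\sqrt{2\log n}}\to a_2\in[0,\infty],\qquad(r_n\wedge1)(s_n\wedge1)=n^{b+o(1)} .
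\]
Let $\kappa=\min_{0\leq x,y\leq1}\Psi(x,y)$, where
\begin{align*}
\Psi(x,y)=2x^2+2y^2+\max\big\{&\epsilon-x^2-y^2,\quad\alpha-x^2-(y+a_2)^2,\\
&\beta-(x+a_1)^2-y^2,\quad1-(x+a_1)^2-(y+a_2)^2\big\}.
\end{align*}

\begin{Theorem}[Two Sequences: Exact Boundary]\label{two}
If $\epsilon+2b>\kappa/2$, then $\psi^*$ detects $\Omega(q_n)$. If $\epsilon+2b<\kappa/2$, then $\Omega(q_n)$ is undetectable. For $\epsilon<\frac12$ it remains so when the null is reduced to $\Omega(0)$.
\end{Theorem}

\begin{Remark}
Suppose that $a_1=a_2=a\in(0,\infty)$, $\epsilon<\frac12$ and $\alpha=\beta\leq(1+\epsilon)/2$. By convexity and symmetry we may take $x=y$, and then the two middle terms in $\Psi$ are at most the average of the other two. By \eqref{rhovar} the boundary is $2a^2=\rho_1(\epsilon)$. Each sequence needs exactly half the squared signal strength required in the one-sequence problem with $n^\epsilon$ signals.

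If $a_1=\infty$ and $\epsilon<\alpha/2$, the boundary is $a_2^2=\alpha\rho_1(\epsilon/\alpha)$. If $a_1=\infty$, $a_2=0$ and $\epsilon>\alpha/2$, it is $b=(\alpha-2\epsilon)/4$, as in \cite{CaiTan2015}. For $\alpha\vee\beta\leq\frac12$ and $0<a_1,a_2<\infty$, Theorem~\ref{two} is the fixed-effects counterpart of the normal mixture boundary of \cite{Zhao2017}.
\end{Remark}

\subsection{Replication with Unrestricted Nuisance Signals}

We now drop all sparsity assumptions and test $A=A_t$, with $P=P_t$. Fix $1\leq t\leq p\leq m$ and a bound $L_n$ with $\log n\leq L_n=n^{o(1)}$. Let $\Theta(\epsilon,s_n)$ consist of all configurations with entries bounded by $L_n$ in which at least $n^\epsilon$ rows have $p$ or more entries of absolute value at least $s_n$. The other rows are arbitrary.

\begin{Theorem}[Replication: Exact Boundary]\label{rep}
Let $\gamma=(p-t+1)/p$.
\begin{enumerate}
\item[(a)] Let $0<\epsilon<\frac12$ and $s_n=a\sqrt{2\log n}$ with $a>0$. Then $\psi^*$ detects $\Theta(\epsilon,s_n)$ if $(p-t+1)a^2>\rho_\gamma(\epsilon)$, and $\Theta(\epsilon,s_n)$ is undetectable if $(p-t+1)a^2<\rho_\gamma(\epsilon)$.
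\item[(b)] Let $\frac12<\epsilon<1$ and $s_n=n^b$ with $b\leq0$. Then $\psi^*$ detects $\Theta(\epsilon,s_n)$ if $b>\frac{1-2\epsilon}{4t}$, and $\Theta(\epsilon,s_n)$ is undetectable if $b<\frac{1-2\epsilon}{4t}$.
\end{enumerate}
\end{Theorem}

For signals present in all $m$ studies, take $t=p=m$. The boundary is then $a^2=\rho_{1/m}(\epsilon)$, and the classical phase transition at $\epsilon=\frac14$ moves to $\epsilon=\frac1{4m}$.

\section{Unknown Covariance and Non-Algebraic Nulls}\label{beyond}

\subsection{Unknown Covariance}

An error in $\Sigma$ biases every row, and the total bias can exceed the standard deviation of $\Qhat_x$. The remedy is to replace $P$ by a power $P^J$. This leaves $A$ unchanged and makes the bias vanish to high order.

Fix $\delta\in(0,1)$ and an integer $J\geq4/\delta$. Let $\widehat\Sigma$ be a symmetric estimator whose entries are rounded to multiples of $n^{-\delta}$. It may be computed from the same data. Let $\widehat\psi$ be the test \eqref{test} with $(P^J,\widehat\Sigma)$ in place of $(P,\Sigma)$, and put
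\[
\pi_n(\vt)=\PP_\vt\Big(\max_{j,k}|\widehat\Sigma_{jk}-\Sigma_{jk}|>n^{-\delta}\Big),\qquad D_J(\vt)=\sum_{i=1}^n\frac{\omega(\vt_i)^J}{\sqrt{N_i}} .
\]

\begin{Theorem}[Unknown Covariance]\label{robust}
If $\omega(\vt_i)\leq n^{-\delta/2}$ for all $i$, and in particular under $H_0$, then $E_\vt\widehat\psi\leq C/n+\pi_n(\vt)$. For every $\vt\notin A^n$,
\[
E_\vt(1-\widehat\psi)\leq C(\log n)^{2dJ+5m/2+1}\frac{K(\vt)^2}{D_J(\vt)^2}+\pi_n(\vt).
\]
\end{Theorem}

For rows with $\omega(\vt_i)\geq n^{-o(1)}$ the power $J$ costs only a factor $n^{o(1)}$. Hence any polynomial rate of estimation for $\Sigma$ suffices to attain the boundaries in Corollary~\ref{cor}(ii), Theorem~\ref{two} with $b=0$, and Theorem~\ref{rep}(a). Such a rate is available when all but $O(n^\beta)$ rows vanish, for some $\beta<1$. The sample medians of $|Z_{ij}|$ and $|Z_{ij}+Z_{ik}|$ then determine $\Sigma$ with error $O_P(n^{\beta-1}+n^{-1/2})$. The test also tolerates a background of polynomially small effects in every entry.

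\subsection{Why the Null Must Be Algebraic}

Since $N_i\leq n$, Theorem~\ref{upper} shows that about $\sqrt n$ copies of a fixed signal are detectable whatever the nuisance. This property characterizes algebraic sets among semialgebraic ones, that is, among finite unions of sets defined by finitely many polynomial equations and inequalities.

\begin{Theorem}[Dichotomy]\label{dich}
Let $A\subset\R^m$ be a nonempty semialgebraic set and let $v\notin A$. Let $\Theta_v(q)$ be the set of configurations in which at least $q\geq1$ rows equal $v$ and all other rows lie in $A$. There is a constant $C=C(A,v,\Sigma)$ such that the following hold.
\begin{enumerate}
\item[(a)] If some polynomial vanishes on $A$ but not at $v$, then $\Theta_v(q)$ is detectable for $q\geq\sqrt n(\log n)^C$.
\item[(b)] Otherwise, $\Theta_v(q)$ is undetectable for $q\leq n^{1-C/\log\log n}$.
\end{enumerate}
\end{Theorem}

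A point $v$ of the second kind exists exactly when $A$ is not algebraic. For example, under the directional null $\mu_i\theta_i\leq0$, nuisance signals can hide $n^{1-o(1)}$ shared signals of any fixed size.

\section{Discussion}\label{discussion}

We have shown that a weighted form of the quadratic functional determines when shared signals can be detected, and that localized estimators of this functional give one test that is optimal in all the regimes above. The reason is the identity \eqref{stein}. It prevents null rows from imitating a signal, so that they can only add noise.

The results have limits. The two main bounds differ by powers of $\log n$, which we have not optimized, and they say nothing about the limiting error on the boundary itself. For a general $P$ we do not claim that $D$ is the right index for rows polynomially close to $A$, although it is for simultaneous signals. The dimension $m$ is fixed. Finally, the constants in \eqref{test} were chosen to keep the proofs short. We have made no numerical study, and practical use would call for a less conservative normalization.

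\section{Proofs of Theorem~\ref{upper} and Theorem~\ref{lower}}\label{proofs}

Let $R=R_0\sqrt\ell$. The constant $R_0\geq6$ is chosen so large that every window $W_x$ has diameter at most $R/2$ and
\begin{equation}\label{tail}
\int_{\|z\|>R/2}\phi_0\leq n^{-4}.
\end{equation}
All norms on the polynomials of degree at most $d$ are equivalent. Applying this to $v\mapsto P(u+v)$ gives, for every multi-index $\nu$,
\begin{equation}\label{poly}
|\partial^\nu P(u)|\leq C\Pt(u),\qquad\Pt(u+v)\leq C(1+\|v\|)^d\Pt(u).
\end{equation}
Expand $P$ about $x$, and note that $|(z-x-\Sigma\nabla)^\nu h_x|\leq Cw^{-|\nu|}$ for $|\nu|\leq d$. This gives
\begin{equation}\label{bx}
\ell^{d/2}\Pt(x)\leq b_x\leq C\ell^{d/2}\Pt(x).
\end{equation}

\subsection{Proof of Theorem~\ref{upper}}

We need a lemma that locates the point at which a row is most visible. Its proof is in Appendix~\ref{prooflocal}.

\begin{Lemma}\label{local}
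\begin{enumerate}
\item[(a)] For every $B$ there is $C$ with the following property. If $\|z-\vt_i\|\leq B\sqrt\ell$ and $\|z'-z\|\leq Bw$, then $\phi_{\vt_i}(z')/\phi_{\vt_i}(z)$ and $\Lambda(z')/\Lambda(z)$ lie in $[1/C,C]$.
\item[(b)] The function $g_i=\phi_{\vt_i}^2/\Lambda$ attains its maximum at a point $z_i$ with $\|z_i-\vt_i\|\leq\sqrt{2\ell}$, and
\[
c\,\ell^{-m/2}g_i(z_i)\leq1/N_i\leq Cg_i(z_i).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{upper}(a)]
Write $\bar M_x=EM_x$, so that $\sum_x\bar M_x\leq2^mn$. Fix $x$ and let $U_i=T_x(Z_i)/b_x$. Then $|U_i|\leq\1(Z_i\in W_x)$, and $EU_i=0$ by \eqref{stein}. Since $\Qhat_x\leq M_x$, rejection at $x$ requires $M_x>\lambda^2$.

Suppose first that $\bar M_x\leq1$, and let $k=\lceil\lambda^2\rceil$. The probability of rejection at $x$ is at most
\[
\PP(M_x\geq k)\leq\bar M_x^k/k!\leq2^{1-k}\bar M_x\leq n\bar M_xe^{-\lambda^2/4}.
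\]
Now suppose that $\bar M_x>1$. For an integer $k\in(\lambda^2,n]$, put $\xi=\lambda/(2\sqrt k)\leq\frac12$. Since $e^{y-y^2}\leq1+y$ for $|y|\leq\frac12$,
\begin{equation}\label{mgf}
E\exp(\xi\Qhat_x-\xi^2M_x)\leq\prod_i(1+\xi EU_i)=1 .
\end{equation}
On the event $\{M_x=k,\ \Qhat_x>\lambda\sqrt k\}$ the exponent exceeds $\lambda^2/4$, so this event has probability at most $e^{-\lambda^2/4}$. Summing over $k$, the probability of rejection at $x$ is again at most $n\bar M_xe^{-\lambda^2/4}$. Summing over $x$ gives $2^mn^2e^{-\lambda^2/4}=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}(b)]
Let $H_x(u)=\int h_x\phi_u$ and
\[
\Gamma_x=\frac1{b_x}\sum_{i:\,\|\vt_i-x\|\leq R}P(\vt_i)H_x(\vt_i).
\]
By \eqref{stein} and $P\geq0$, we have $E\Qhat_x\geq\Gamma_x$.

For a row $\vt_i\notin A$, let $x=x(i)$ be a grid point with $z_i\in W_x$. Then $\|\vt_i-x\|\leq R$. Lemma~\ref{local}(a) gives $H_x(\vt_i)\geq cw^m\phi_{\vt_i}(z_i)$ and $\bar M_x\leq Cw^m\Lambda(z_i)$. Also $b_x\leq C\ell^d\Pt(\vt_i)$, by \eqref{poly} and \eqref{bx}. With Lemma~\ref{local}(b), these give
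\[
\frac{P(\vt_i)H_x(\vt_i)}{b_x\bar M_x^{1/2}}\geq c\,\ell^{-d-m/4}\,\frac{\omega(\vt_i)}{\sqrt{N_i}}.
\]
Sum over $i$. The points $x(i)$ lie in $K$ balls of radius $C\sqrt\ell$, so at most $CK\ell^m$ of them are distinct. Hence some $x$ satisfies
\begin{equation}\label{goodx}
\frac{\Gamma_x}{\bar M_x^{1/2}}\geq\frac{cD}{K\ell^{d+5m/4}} .
\end{equation}
The variance of $\Qhat_x$ is at most $\bar M_x$. By the Chebyshev and Markov inequalities,
\begin{equation}\label{cheb}
\PP\big(\Qhat_x\leq\lambda\sqrt{M_x}\big)\leq\PP\Big(\Qhat_x\leq\frac{E\Qhat_x}2\Big)+\PP\Big(M_x\geq\frac{(E\Qhat_x)^2}{4\lambda^2}\Big)\leq\frac{4(1+\lambda^2)\bar M_x}{(E\Qhat_x)^2}.
\end{equation}
Since $\lambda^2\leq C\ell$, the result follows from \eqref{goodx}.
\end{proof}

\subsection{Proof of Theorem~\ref{lower}}

For integrable functions $f_1,\ldots,f_n$ on $\R^m$, let $\Sym[f_1,\ldots,f_n]$ be the average of $\prod_if_i(z_{\pi(i)})$ over all permutations $\pi$. It is multilinear and symmetric in the $f_i$. Averaging over permutations does not increase the $L_1$ norm. The first lemma shows that a perturbation of one row can be shared out among the other rows.

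\begin{Lemma}\label{swap}
Let $p_2,\ldots,p_n$ be densities and $I\subset\{2,\ldots,n\}$. For $j\in I$, let $g_j$ have integral zero and vanish where $p_j$ does. Then
\[
\Big\|\Sym\Big[\sum_{j\in I}g_j,p_2,\ldots,p_n\Big]\Big\|_1\leq\Big(\int\max_{j\in I}p_j\Big)^{1/2}\Big(\sum_{j\in I}\int\frac{g_j^2}{p_j}\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Expand the sum, and in the $j$th term exchange the arguments $g_j$ and $p_j$. The function on the left is then the average over permutations of
\[
F(z_1,\ldots,z_n)=\prod_{k=2}^np_k(z_k)\cdot\sum_{j\in I}p_j(z_1)\frac{g_j(z_j)}{p_j(z_j)} .
\]
Under $\prod_{k\geq2}p_k$, the ratios $g_j(z_j)/p_j(z_j)$ are independent, with mean zero and variance $v_j=\int g_j^2/p_j$. Two applications of the Cauchy--Schwarz inequality give
\[
\|F\|_1\leq\int\Big(\sum_jv_jp_j^2\Big)^{1/2}\leq\int\big(\max_jp_j\big)^{1/2}\Big(\sum_jv_jp_j\Big)^{1/2}\leq\Big(\int\max_jp_j\Big)^{1/2}\Big(\sum_jv_j\Big)^{1/2}.\qedhere
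\]
\end{proof}

A \emph{mixture} will mean a finite convex combination of densities $\phi_u$. It is \emph{null} if all its centers $u$ lie in $A$, and it is \emph{near $\vt_i$} if they all satisfy $\|u-\vt_i\|\leq1/R$. Let $B_i=\{z:\|z-\vt_i\|\leq R\}$. By \eqref{tail}, a mixture near $\vt_i$ has mass at most $n^{-4}$ outside $B_i$. Fix a point $u_0\in A$.

\begin{Lemma}\label{replace}
For each $i$, let $p_i$ be a mixture near $\vt_i$ and let $\ve_i\in[0,1]$. Whenever $\ve_i<1$, suppose that there is a null mixture $f_i$ near $\vt_i$ with $|f_i-p_i|\leq\ve_ip_i$ on $B_i$. Then there are null mixtures $q_1,\ldots,q_n$ with
\[
\big\|\Sym[p_1,\ldots,p_n]-\Sym[q_1,\ldots,q_n]\big\|_1\leq C\ell^{m/4}\Big(\sum_i\frac{\ve_i}{\sqrt{N_i}}+\frac1n\Big),
\]
where $C$ depends only on $m$ and $\Sigma$. Each $q_i$ is a convex combination of the $f_j$ and $\phi_{u_0}$, and $q_i=f_i$ if $\ve_i=0$.
\end{Lemma}

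\begin{proof}
\emph{Step 1: splitting each row.} Let $L=\sum_ip_i$ and $\|f\|_*=(\int f^2/L)^{1/2}$. If $\|z-\vt_j\|\leq2R$, then $p_j(z)/\phi_{\vt_j}(z)\in[e^{-3},e^3]$. For $z\in B_i$, the rows with $\|z-\vt_j\|>2R$ contribute at most $ne^{-3R^2/2}\phi_{\vt_i}(z)\leq\phi_{\vt_i}(z)$ to $\Lambda(z)$. Hence $\Lambda\leq2e^3L$ on $B_i$, and
\[
\int_{B_i}p_i^2/L\leq C/N_i,\qquad\int_{B_i^c}p_i^2/L\leq n^{-4}.
\]
Put $a_i=(1-\ve_i)f_i\1_{B_i}$, with $a_i=0$ if $\ve_i=1$, and $e_i=p_i-a_i$. Then $0\leq e_i\leq p_i$ everywhere and $e_i\leq2\ve_ip_i$ on $B_i$. Therefore
\[
\delta_i:=\|e_i\|_*\leq C\ve_iN_i^{-1/2}+n^{-2}.
\]
Let $\delta=\sum_i\delta_i$. It suffices to prove the bound $C\ell^{m/4}(\delta+n^{-3})$. As $L_1$ distances between densities are at most $2$, we may assume that $\delta\leq1$.

\emph{Step 2: reassigning the remainders.} Let $I_i=\{j\neq i:\ve_j<1,\ \|\vt_j-\vt_i\|\leq2R\}$. For $\ve_j<1$, let $\hat f_j=a_j/\int a_j$, which is $f_j$ conditioned on $B_j$. For $j\in I_i$, define
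\[
\pi_{ij}=\int\frac{e_ia_j}L,\qquad g_{ij}=\frac{e_ia_j}L-\pi_{ij}\hat f_j,\qquad\text{and put}\quad r_i=e_i\Big(1-\sum_{j\in I_i}\frac{a_j}L\Big)\geq0 .
\]
The function $g_{ij}$ is $a_j$ times the deviation of $e_i/L$ from its mean under $\hat f_j$. So $\int g_{ij}=0$ and
\begin{equation}\label{gij}
\sum_{j\in I_i}\int\frac{g_{ij}^2}{a_j}\leq\int\frac{e_i^2}{L^2}\sum_ja_j\leq\delta_i^2 .
\end{equation}
If $j\notin I_i\cup\{i\}$, then $a_j$ vanishes on $B_i$. Thus $L-\sum_{j\in I_i}a_j=a_i+\sum_je_j$ on $B_i$. Since $\|a_i\|_*\leq1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{ri}
\int r_i\leq\delta_i(1+\delta)+n^{-4}\leq2\delta_i+n^{-4}.
\end{equation}
Now set
\[
\hat q_i=a_i+\sum_{j\in I_i}\pi_{ij}\hat f_j+\Big(\int r_i\Big)\phi_{u_0},\qquad\text{so that}\qquad p_i-\hat q_i=\sum_{j\in I_i}g_{ij}+r_i-\Big(\int r_i\Big)\phi_{u_0}.
\]
In particular $\hat q_i$ is a density. It is a convex combination of the $\hat f_j$ and $\phi_{u_0}$.

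\emph{Step 3: replacing the rows one at a time.} By multilinearity,
\[
\Sym[p_1,\ldots,p_n]-\Sym[\hat q_1,\ldots,\hat q_n]=\sum_i\Sym[\hat q_1,\ldots,\hat q_{i-1},p_i-\hat q_i,p_{i+1},\ldots,p_n].
\]
In the $i$th term, the density in position $j\in I_i$ is $p_j$ or $\hat q_j$. Both are at least $a_j$. Since $\hat f_k\leq2f_k$, both are at most
\[
\phi_{u_0}+2\sup\{\phi_u:\|u-\vt_i\|\leq5R\},
\]
whose integral is at most $C\ell^{m/2}$. By Lemma~\ref{swap}, \eqref{gij} and \eqref{ri}, the $i$th term has $L_1$ norm at most $C\ell^{m/4}\delta_i+2n^{-4}$.

Finally, obtain $q_i$ from $\hat q_i$ by replacing each $\hat f_j$ with $f_j$. When $\ve_i=0$, take $q_i=f_i$ instead, and note that $\int a_i\geq1-n^{-4}$. In both cases $\|q_i-\hat q_i\|_1\leq2n^{-4}$, so this step costs at most $2n^{-3}$.
\end{proof}

The density $\Sym[q_1,\ldots,q_n]$ arises from a prior on $A^n$. If $\Sym[p_1,\ldots,p_n]$ arises from a prior on $\Theta_1$, then $\Risk(A^n,\Theta_1)$ is at least one minus half their $L_1$ distance. It remains to choose the $p_i$.

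\begin{proof}[Proof of Theorem~\ref{lower}(a)]
Apply Lemma~\ref{replace} with $p_i=\phi_{\vt_i}$, $\ve_i=\1(\vt_i\notin A)$, and $f_i=p_i$ for the null rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}(b)]
Let $\eta=c_0/R$, where $c_0$ is a small constant. Fix a row $u=\vt_i$, and label its entries so that $|u_1|\geq|u_2|\geq\cdots$. Then $\omega(u)\asymp(u_1^2\wedge1)(u_2^2\wedge1)$. We construct $p_i$ by randomizing signs, so that Lemma~\ref{replace} applies with
\begin{equation}\label{epsi}
\ve_i\leq C\ell^2\omega(u).
\end{equation}
This proves the theorem. If $|u_2|>\eta$, take $p_i=\phi_u$ and $\ve_i=1$. If $u=0$, take $p_i=f_i=\phi_0$ and $\ve_i=0$.

In the remaining cases, let $S=\{j:|u_j|\leq\eta\}$, and let $u^\circ\in A_2$ be $u$ with its entries in $S$ set to zero. Let $p_i$ be the average of $\phi_u$ over the signs of the entries in $S$. Fix $z\in B_i$. For complex $v$ supported on $S$, the function
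\[
\exp\big\{v^\top\Sigma^{-1}(z-u^\circ)-v^\top\Sigma^{-1}v/2\big\}
\]
is bounded by $C$ when $\|v\|_\infty\leq1/R$. For real $v$ it equals $\phi_{u^\circ+v}(z)/\phi_{u^\circ}(z)$. Its average over the signs of the $v_j$ is an entire function $G$ of $(v_j^2)_{j\in S}$, with $G(0)=1$. By Cauchy's estimates, the first and second derivatives of $G$ are bounded by $CR^2$ and $CR^4$ on the polydisc of radius $1/(2R^2)$. These constants do not depend on $c_0\leq1$. With $y=(u_j^2)_{j\in S}$ we have $p_i(z)=\phi_{u^\circ}(z)G(y)$, and $G(y)\geq\frac12$ if $c_0$ is small.

\emph{Case 1: $|u_2|\leq\eta<|u_1|$.} Take $f_i=\phi_{u^\circ}$. Since $|G(y)-1|\leq CR^2u_2^2$, we can take $\ve_i=CR^2u_2^2$. This satisfies \eqref{epsi}, because $\omega(u)\geq c\eta^2u_2^2$.

\emph{Case 2: $0<|u_1|\leq\eta$.} Here $u^\circ=0$. Let $Y$ be the random vector that equals $\|y\|_1$ times the $j$th coordinate vector with probability $y_j/\|y\|_1$. Then
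\[
EY=y,\qquad E\|Y-y\|_2^2=\|y\|_1^2-\|y\|_2^2=2P_2(u).
\]
Take $f_i=\phi_0\,EG(Y)$. This is a mixture with centers on the coordinate axes, so it is null. Taylor's formula about $y$ gives $|EG(Y)-G(y)|\leq CR^4P_2(u)$. We can therefore take $\ve_i=CR^4P_2(u)$, which satisfies \eqref{epsi}.

In both cases a small enough $c_0$ ensures that $\ve_i<1$ and that $p_i$ and $f_i$ are near $\vt_i$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Balle et~al.(2019)]{Balle2019} Balle, B., J. Bell, A. Gasc\'on, and K. Nissim (2019). The privacy blanket of the shuffle model. arXiv:1903.02837.
\bibitem[Benjamini and Heller(2008)]{BenjaminiHeller2008} Benjamini, Y. and R. Heller (2008). Screening for partial conjunction hypotheses. \emph{Biometrics} 64, 1215--1222.
\bibitem[Bochnak et~al.(1998)]{BCR1998} Bochnak, J., M. Coste, and M.-F. Roy (1998). \emph{Real Algebraic Geometry}. Springer.
\bibitem[Cai and Low(2011)]{CaiLow2011} Cai, T. T. and M. G. Low (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
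\bibitem[Cai and Tan(2015)]{CaiTan2015} Cai, T. T. and X. L. Tan (2015). Optimal estimation of a quadratic functional and detection of simultaneous signals. arXiv:1505.01585.
\bibitem[Cai and Wu(2014)]{CaiWu2014} Cai, T. T. and Y. Wu (2014). Optimal detection of sparse mixtures against a given null distribution. \emph{IEEE Trans. Inform. Theory} 60, 2217--2232.
\bibitem[Collier et~al.(2017)]{Collier2017} Collier, O., L. Comminges, and A. B. Tsybakov (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45, 923--958.
\bibitem[Donoho and Jin(2004)]{DonohoJin2004} Donoho, D. and J. Jin (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.
\bibitem[Efron(2011)]{Efron2011} Efron, B. (2011). Tweedie's formula and selection bias. \emph{J. Amer. Statist. Assoc.} 106, 1602--1614.
\bibitem[Feldman et~al.(2021)]{Feldman2021} Feldman, V., A. McMillan, and K. Talwar (2021). Hiding among the clones: A simple and nearly optimal analysis of privacy amplification by shuffling. arXiv:2012.12803.
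\bibitem[Han and Niles-Weed(2024)]{HanNilesWeed2024} Han, Y. and J. Niles-Weed (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem[H\"ormander(1958)]{Hormander1958} H\"ormander, L. (1958). On the division of distributions by polynomials. \emph{Ark. Mat.} 3, 555--568.
\bibitem[Ingster(1997)]{Ingster1997} Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.
\bibitem[Jiang and Zhang(2009)]{JiangZhang2009} Jiang, W. and C.-H. Zhang (2009). General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37, 1647--1684.
\bibitem[Lepski et~al.(1999)]{Lepski1999} Lepski, O., A. Nemirovski, and V. Spokoiny (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\bibitem[Liang and Han(2025)]{LiangHan2025} Liang, Y. and Y. Han (2025). Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
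\bibitem[Liu and Lin(2026)]{LiuLin2026} Liu, Y. and X. Lin (2026). A nearly minimax optimal method for testing a large number of composite null hypotheses. arXiv:2612.05211.
\bibitem[Sadullaev(1983)]{Sadullaev1983} Sadullaev, A. S. (1983). An estimate for polynomials on analytic sets. \emph{Math. USSR-Izv.} 20, 493--502.
\bibitem[Stein(1981)]{Stein1981} Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} 9, 1135--1151.
\bibitem[Torres(2026)]{Torres2026} Torres, S. (2026). Tweedie calculus. arXiv:2604.14486.
\bibitem[Wang et~al.(2022)]{Wang2022} Wang, J., L. Gui, W. J. Su, C. Sabatti, and A. B. Owen (2022). Detecting multiple replicating signals using adaptive filtering procedures. \emph{Ann. Statist.} 50. arXiv:1610.03330.
\bibitem[Zhao et~al.(2017)]{Zhao2017} Zhao, S. D., T. T. Cai, and H. Li (2017). Optimal detection of weak positive latent dependence between two sequences of multiple tests. \emph{J. Multivariate Anal.} 160. arXiv:1412.2149.
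\end{thebibliography}

\appendix
\section{Additional Proofs}\label{additional}

We drop the subscript $n$ from $j_n,k_n,q_n,r_n$ and $s_n$. For a signed measure $\sigma$, we write $\sigma_+$ and $\sigma_-$ for its positive and negative parts and $|\sigma_+|$ for the mass of $\sigma_+$.

\subsection{Proof of Theorem~\ref{two}}

Let $\Psi_n$ be $\Psi$ with $a_1,a_2$ replaced by $r/\sqrt{2\ell}$ and $s/\sqrt{2\ell}$. Then $\Psi_n\to\Psi$ uniformly on $[0,1]^2$. Consider points $z=(r,s)+\sqrt{2\ell}\,(x,y)$ with $0\leq x,y\leq1$, and put
\[
\Lambda^*=\max\{q\phi_{(r,s)},\ j\phi_{(r,0)},\ k\phi_{(0,s)},\ n\phi_0\}.
\]
Direct substitution gives $\phi_{(r,s)}(z)^2/\Lambda^*(z)\asymp n^{-\Psi_n(x,y)}$. Every shared row has $\omega(\vt_i)=n^{2b+o(1)}$.

\begin{proof}[Proof of the upper bound]
Let $\vt\in\Omega(q)$ and let $i$ be a shared row. After reflecting the axes, $\vt_i=(r,s)$. Making the entries of a row nonnegative does not increase its distance from $z$, so $\Lambda(z)\leq4\Lambda^*(z)$. By Lemma~\ref{local}(b), $N_i\leq n^{\kappa+o(1)}$. Hence $D(\vt)\geq n^{\epsilon+2b-\kappa/2-o(1)}$. Since $K(\vt)\leq4$, Theorem~\ref{upper} applies.
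\end{proof}

\begin{proof}[Proof of the lower bound]
Take $\vt\in\Omega(q)$ with nonnegative entries, $\|\mu\|_0=j$ and $\|\theta\|_0=k$. Let $i$ be a shared row. Replacing the coordinates of $z-\vt_i$ by their absolute values preserves $\phi_{\vt_i}(z)$ and does not increase $\Lambda(z)$. So the maximizer in Lemma~\ref{local}(b) can be taken of the form above. At such a point,
\[
\phi_{(r,s)}\geq\phi_{(r,0)}\vee\phi_{(0,s)},\qquad\phi_{(r,0)}\wedge\phi_{(0,s)}\geq\phi_0,
\]
and hence $\Lambda\geq\Lambda^*$. Thus $N_i\geq n^{\kappa-o(1)}$ and $D(\vt)\leq n^{\epsilon+2b-\kappa/2+o(1)}$. Since $\Pi^\pm(\vt)\subset\Omega(q)$, Theorem~\ref{lower}(b) applies.

For the last assertion, take $u_0=0$ and let $\eta$ be as in the proof of Theorem~\ref{lower}(b). If $r\vee s>\eta$, no shared row falls in Case 2 of that proof. The null prior then changes unshared rows only in sign, and moves each shared row into $\{0,(\pm r,0),(0,\pm s)\}$. It is therefore supported on $\Omega(0)$. If $r\vee s\leq\eta$ for infinitely many $n$, then $a_1=a_2=0$ and $\kappa=1$. For those $n$, use Theorem~\ref{lower}(a). Its prior is also supported on $\Omega(0)$, and $\sum_{\vt_i\notin A}N_i^{-1/2}\leq n^{\epsilon-1/2+o(1)}$.
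\end{proof}

\subsection{Proof of Theorem~\ref{rep}}

In part (a), write $\bar a=a\sqrt{p-t+1}$. Note that $K(\vt)=n^{o(1)}$ uniformly over the alternative.

\begin{proof}[Proof of the upper bound in (a)]
By \eqref{rhovar} and continuity, there is $0\leq\tau<\sqrt\epsilon$ with
\begin{equation}\label{tau}
(\bar a+\sqrt\gamma\tau)^2>1-2\epsilon+2\tau^2 .
\end{equation}
Some unit cube contains at least $n^{\epsilon-o(1)}$ of the rows that have $p$ large entries. Let $v$ be one of them. Move $p$ of its large entries away from zero by $\tau\sqrt{2\ell/p}$ each, and call the result $z$. Then
\[
\|z-v\|=\tau\sqrt{2\ell},\qquad\dist(z,A_t)\geq(\bar a+\sqrt\gamma\tau)\sqrt{2\ell}.
\]
Let $I$ be the set of rows at distance at least $1$ from $A_t$, and let $\Lambda_I=\sum_{i\in I}\phi_{\vt_i}$. We have
\[
\Lambda_I(z)\geq n^{\epsilon-\tau^2-o(1)},\qquad\Lambda(z)-\Lambda_I(z)\leq n^{1-(\bar a+\sqrt\gamma\tau)^2+o(1)}.
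\]
A row in $I$ has at least $t$ entries of absolute value at least $m^{-1/2}$, so $\omega(\vt_i)\geq cL_n^{-2t}=n^{-o(1)}$. Lemma~\ref{local}(b) gives $N_i^{-1/2}\geq c\ell^{-m/4}\phi_{\vt_i}(z)/\Lambda(z)^{1/2}$. Hence
\[
D(\vt)\geq n^{-o(1)}\frac{\Lambda_I(z)}{\Lambda(z)^{1/2}}\geq n^{-o(1)}\min\Big\{\Lambda_I(z)^{1/2},\ \frac{\Lambda_I(z)}{(\Lambda(z)-\Lambda_I(z))^{1/2}}\Big\}.
\]
By $\tau^2<\epsilon$ and \eqref{tau}, this is at least a positive power of $n$. Theorem~\ref{upper} applies.
\end{proof}

\begin{proof}[Proof of the lower bound in (a)]
Let $v$ have its first $p$ entries equal to $s$ and the others zero. Put $\lceil n^\epsilon\rceil$ rows at $v$. Spread the remaining rows evenly over $A_t\cap\mathbb{Z}^m\cap[-\ell,\ell]^m$, so that each of these points receives $n^{1-o(1)}$ rows.

Let $z=v+\sqrt{2\ell}\,\zeta$ with $\|\zeta\|\leq1$. Let $\tau$ be the norm of the first $p$ entries of $\zeta$, and $\tau'$ the norm of the rest. Keep the $t-1$ entries of $z$ that are largest in absolute value among the first $p$, and set all others to zero. This gives a point of $A_t$ whose squared distance from $z$ is at most
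\[
2\ell\{\gamma(a\sqrt p+\tau)^2+\tau'^2\}=2\ell\{(\bar a+\sqrt\gamma\tau)^2+\tau'^2\}.
\]
For large $n$ an occupied lattice point lies within distance $\sqrt m$ of it. So
\[
\Lambda(z)\geq n^{-\tau'^2-o(1)}\max\big\{n^{\epsilon-\tau^2},\ n^{1-(\bar a+\sqrt\gamma\tau)^2}\big\},
\]
and therefore
\[
n^{2\epsilon}\frac{\phi_v(z)^2}{\Lambda(z)}\leq n^{o(1)}\min\big\{n^{\epsilon-\tau^2},\ n^{(\bar a+\sqrt\gamma\tau)^2-(1-2\epsilon+2\tau^2)}\big\}.
\]
The first exponent is negative for $\tau>\sqrt\epsilon$. The second is negative for $\tau\leq\sqrt\epsilon$, by \eqref{rhovar}. By compactness, their minimum is at most $-c$ on $[0,1]$. Lemma~\ref{local}(b) now gives $\sum_{\vt_i\notin A_t}N_i^{-1/2}\leq n^{-c/2+o(1)}$, and Theorem~\ref{lower}(a) applies.
\end{proof}

\begin{proof}[Proof of (b)]
Each of the $n^\epsilon$ specified rows has $\omega(\vt_i)\geq n^{2tb-o(1)}$ and $N_i\leq n$. So $D\geq n^{\epsilon+2tb-1/2-o(1)}$, which gives the upper bound.

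For the lower bound, let $\chi(y)=e^{-s^2/2}\cosh(sy)-1$. Under $N(0,1)$ it has mean zero and variance $\cosh(s^2)-1\leq s^4$. Let $U$ be the uniform distribution on $\{\pm s\}^p\times\{0\}^{m-p}$. Then
\[
\int\phi_u(z)\,dU(u)=\phi_0(z)\sum_{S\subset\{1,\ldots,p\}}\prod_{j\in S}\chi(z_j).
\]
The terms with $|S|<t$ add up to $\int\phi_u(z)\,d\sigma(u)$, where $\sigma$ is a signed measure on $A_t\cap\{0,\pm s\}^m$ with total mass one and $|\sigma_+|\leq3^p$. With $\pi=2n^{\epsilon-1}$, define the probability measures
\[
G_0=\pi\sigma_++(1-\pi|\sigma_+|)\delta_0,\qquad G_1=\pi(U+\sigma_-)+(1-\pi|\sigma_+|)\delta_0 .
\]
Let $f_0,f_1$ be the corresponding Gaussian mixtures. For large $n$ we have $f_0\geq\phi_0/2$. The difference $f_1-f_0$ is $\pi$ times the sum of the terms with $|S|\geq t$. Hence
\[
n\int\frac{(f_1-f_0)^2}{f_0}\leq Cn\pi^2s^{4t}=Cn^{2\epsilon-1+4tb}\to0,
\]
and the $L_1$ distance between the $n$-fold products tends to zero. Rows drawn independently from $G_0$ satisfy $H_0$. Rows drawn from $G_1$ form a member of $\Theta(\epsilon,s)$ with probability tending to one.
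\end{proof}

\subsection{Proof of Theorem~\ref{robust}}

Outside an event of probability $\pi_n(\vt)$, the estimator $\widehat\Sigma$ takes one of at most $3^{m^2}$ values. By a union bound, it suffices to analyze the test for one fixed such value $\Sigma'$. Put $\Delta=\Sigma-\Sigma'$, $\eta=n^{-\delta/2}$ and $F=P^J$, so that $\widetilde F=\Pt^J$. Below, $T_x$, $b_x$ and $\Gamma_x$ refer to $(F,\Sigma')$. The bound \eqref{bx} holds with $(\widetilde F,dJ)$ in place of $(\Pt,d)$. Write $V_x(u)=\int_{W_x}\phi_u$.

The argument for \eqref{stein} now gives
\[
\int T_x\phi_u=F(u+\Delta\nabla)H_x(u)=\sum_{k\geq0}\sum_\nu\frac{[(\nabla^\top\Delta\nabla)^k\partial^\nu F](u)}{2^kk!\,\nu!}\,(\Delta\nabla)^\nu H_x(u),
\]
where the derivatives are in $u$. The second equality follows by comparing powers of $\xi$ in the formal identity $e^{\xi^\top(u+\Delta\nabla)}=e^{\xi^\top u+\xi^\top\Delta\xi/2}e^{\xi^\top\Delta\nabla}$.

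Consider a term with $j=2k+|\nu|\geq1$. By \eqref{poly} and the product rule, the derivatives of $F$ of order $j$ are at most $C\widetilde F\omega^{(J-j)_+}$ in absolute value. The derivatives of $H_x$ of order $|\nu|$ are at most $Cw^{-|\nu|}V_x$. The entries of $\Delta$ are at most $\eta^2$, and $\eta^2/w\leq C\eta$. So the term is at most $C\eta^j\omega^{(J-j)_+}\widetilde FV_x$. Summing,
\begin{equation}\label{bias}
\Big|\int T_x\phi_u-F(u)H_x(u)\Big|\leq C\eta\{\omega(u)+\eta\}^{J-1}\widetilde F(u)V_x(u).
\end{equation}
Moreover $\widetilde F(u)V_x(u)\leq Cb_x$, by \eqref{poly} and the Gaussian decay of $V_x$.

If $\omega(\vt_i)\leq\eta$ for all $i$, it follows that $|EU_i|\leq C\eta^J\leq Cn^{-2}$. The product in \eqref{mgf} is then bounded by a constant, and the proof of Theorem~\ref{upper}(a) gives rejection probability at most $C/n$.

We turn to the power. If $\|u-x\|\leq R$, then $V_x(u)\leq CH_x(u)$, as in Lemma~\ref{local}(a). For every $C$ there is $C'$ such that $C\eta(\omega+\eta)^{J-1}\leq\omega^J/2+C'\eta^J$. So \eqref{bias} gives
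\[
\int T_x\phi_u\geq F(u)H_x(u)/2-Cn^{-2}b_x .
\]
If $\|u-x\|>R$, then $|\int T_x\phi_u|\leq n^{-4}b_x$ by \eqref{tail}. Thus $E\Qhat_x\geq\Gamma_x/2-C/n$.

Choose $x$ as in \eqref{goodx}, which holds with $(D_J,dJ)$ in place of $(D,d)$. The asserted bound is trivial unless $n$ is large and $\Gamma_x^2\geq\bar M_x$. By \eqref{poly} and \eqref{bx}, $\Gamma_x\leq C\bar M_x$, so in that case $\Gamma_x\geq1/C$. Hence $E\Qhat_x\geq\Gamma_x/4$, and \eqref{cheb} completes the proof. \qed

\subsection{Proof of Theorem~\ref{dich}}

For (a), let $P$ be the square of a real polynomial that vanishes on $A$ but not at $v$. The corresponding test $\psi^*$ is valid over $A^n$. On $\Theta_v(q)$ we have $K=1$ and $D\geq\omega(v)q/\sqrt n$, so Theorem~\ref{upper} applies.

For (b) we use moment matching, as in \cite{Lepski1999} and \cite{CaiLow2011}, together with two published results.
\begin{enumerate}
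\item A semialgebraic set is a finite union of connected semialgebraic real-analytic manifolds, and each of them has the same dimension as its Zariski closure \citep[Sections 2.8 and 2.9]{BCR1998}.
\item Let $V\subset\mathbb{C}^m$ be an irreducible algebraic variety, and let $E\subset V$ be compact and not pluripolar in $V$. Then for every $v\in V$ there is $B>1$ such that $|F(v)|\leq B^{\deg F}\max_E|F|$ for all polynomials $F$ \citep{Sadullaev1983}.
\end{enumerate}

By assumption, $v$ lies in the complex Zariski closure of $A$. It therefore lies in the closure $V$ of one of the manifolds $M\subset A$. Since $M$ is connected and analytic, $V$ is irreducible. Since $v\notin M$, the dimension is positive. As $M$ is Zariski dense in $V$, it contains a nonsingular point of $V$. Near this point, a real-analytic parametrization of $M$ extends to a holomorphic chart of $V$, because the dimensions agree. Let $E\subset M$ be the image of a small closed real cube. A real cube of full dimension is not pluripolar, so the second result applies to $E$.

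Let $k=\lceil4\ell/\log\ell\rceil$. By the Hahn--Banach and Riesz theorems, there is a signed measure $\sigma$ on $E$, of total variation at most $B^k$, with $\int F\,d\sigma=F(v)$ for every real polynomial of degree at most $k$. Thus
\[
G_0=\frac{\sigma_+}{|\sigma_+|},\qquad G_1=\frac{\delta_v+\sigma_-}{|\sigma_+|}
\]
are probability measures on the fixed compact set $E\cup\{v\}$, and their moments agree up to order $k$. Their Gaussian mixtures $f_0,f_1$ satisfy
\[
\|f_1-f_0\|_1^2\leq\int\frac{(f_1-f_0)^2}{\phi_0}=\iint e^{u^\top\Sigma^{-1}u'}\,d(G_1-G_0)(u)\,d(G_1-G_0)(u')\leq4\sum_{j>k}\frac{C^j}{j!}=n^{-4+o(1)}.
\]
The $n$-fold products are therefore at $L_1$ distance at most $n^{-1+o(1)}$. Rows drawn from $G_0$ lie in $A$. Rows drawn from $G_1$ lie in $A\cup\{v\}$, and with probability tending to one at least $nB^{-k}/2\geq n^{1-C/\log\ell}$ of them equal $v$. \qed

\subsection{Proof of Lemma~\ref{local}}\label{prooflocal}

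For (a) we follow an argument of \cite{JiangZhang2009}. The vector $\Sigma\nabla\log\Lambda(y)$ is the average of the $\vt_j-y$ with weights $\phi_{\vt_j}(y)/\Lambda(y)$. By Jensen's inequality,
\[
\exp\big\{\|\Sigma\nabla\log\Lambda(y)\|^2/2\big\}\leq\frac{n\phi_0(0)}{\Lambda(y)}\leq n\exp\{\|y-\vt_i\|^2/2\}.
\]
So $\|\Sigma\nabla\log\Lambda\|\leq C\sqrt\ell$ on the segment from $z$ to $z'$. The same bound holds for $\Sigma\nabla\log\phi_{\vt_i}(y)=\vt_i-y$. The segment has length at most $B\ell^{-1/2}$, and (a) follows.

For (b), the maximum exists because $g_i$ is continuous and $0<g_i\leq\phi_{\vt_i}$. The function $\log\Lambda(z)+\|z\|^2/2$ is convex, being the logarithm of a sum of exponentials of affine functions. Hence $\log g_i(z)+\|z\|^2/2$ is concave, and
\[
g_i(z)\leq g_i(z_i)\exp\{-\|z-z_i\|^2/2\}.
\]
Integrating,
\[
\frac1n\leq\frac1{N_i}\leq\frac{g_i(z_i)}{\phi_0(0)}\leq\exp\{-\|z_i-\vt_i\|^2/2\}.
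\]
This gives the upper bound on $1/N_i$ and shows that $\|z_i-\vt_i\|^2\leq2\ell$. By (a), $g_i\geq cg_i(z_i)$ on the ball of radius $w$ about $z_i$. Integrating over that ball gives the lower bound. \qed

\end{document}
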